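\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tg}{\mathsf{g}}
\newcommand{\tz}{\mathsf{z}}

\begin{document}

\begin{center}
{\bf\large A CLASSIFICATION OF HALF-ARC-TRANSITIVE\\ WEAK METACIRCULANTS OF VALENCY $4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\hrule
\begin{abstract}
A graph is {\em half-arc-transitive} if it is vertex- and edge-transitive but not arc-transitive, and it is a {\em weak metacirculant} if it admits a vertex-transitive metacyclic group of automorphisms. The tightly attached half-arc-transitive graphs of valency $4$, classified by Maru\v si\v c for odd radius and by \v Sparl for even radius, form one of four classes of half-arc-transitive weak metacirculants of valency $4$. We classify all half-arc-transitive weak metacirculants of valency $4$. More generally, we classify the half-arc-transitive graphs of valency $4$ admitting a vertex-transitive group with cyclic commutator subgroup, and we show that their vertex stabilizers have order $2$.
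\end{abstract}
\hrule\medskip

\section{Introductory remarks}

Apart from one covering tree, all graphs below are finite, simple and connected. Groups act on the left, and $G'$ is the commutator subgroup of $G$. For the standard facts on permutation groups that we use, see \cite{DM}.

A group $H\le\Aut X$ is {\em half-arc-transitive} if it is transitive on the vertices and on the edges of $X$, but not on the arcs. The graph $X$ is {\em half-arc-transitive} if $\Aut X$ is. When $X$ has valency $4$, the two orbits of such a group $H$ on arcs are opposite orientations of $X$, in which every vertex has two in-neighbors and two out-neighbors. By a {\em digraph} we always mean a connected oriented graph with these valencies. A digraph is {\em self-opposite} if it is isomorphic to the digraph obtained by reversing all its arcs. The arcs of a digraph split into {\em alternating cycles}, along which the direction changes at every vertex. Half of their length is the {\em radius}, and $X$ is {\em tightly attached} if two alternating cycles that meet share every second vertex.

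The tightly attached half-arc-transitive graphs of valency $4$ were classified by Maru\v si\v c \cite{M98} for odd radius and, building on \cite{MP99}, by \v Sparl \cite{S08} for even radius. All of them are {\em weak metacirculants}, that is, they admit a vertex-transitive metacyclic group. Maru\v si\v c and \v Sparl \cite{MS08} then began the classification of all half-arc-transitive weak metacirculants of valency $4$. They divided these graphs into four classes and showed that Class~I consists of the tightly attached ones. Class~II was studied further in \cite{S09}, and by \cite{S10} every graph outside Class~I lies in Class~IV. For that class the results known to us need additional hypotheses. Anton\v ci\v c and \v Sparl treated girth at most $5$ \cite{AS16,AS22}, Song treated odd order \cite{Song}, and Cui and Zhou treated metacirculants of $2$-power order \cite{CZ}.

We settle the problem with no restriction on class, girth or order. The graphs that occur are obtained from the graphs $\X_e(m,n;r,t)$ of \cite{S08} by allowing rings other than $\ZZ_n$. A quadruple $(m,R;r,t)$ is {\em admissible} if $m\ge3$ is an integer, $R$ is a finite nonzero commutative ring with $R=\ZZ[r]$, and $r,t\in R$ satisfy
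\begin{equation}\label{eq:adm}
r^m=1,\qquad t(r-1)=0,\qquad 1+r+\cdots+r^{m-1}+2t=0.
\end{equation}
The graph $\X(m,R;r,t)$ has vertices $u_i^j$, where $i\in\ZZ_m$ and $j\in R$, and adjacencies
$$u_i^j\sim u_{i+1}^j,\ u_{i+1}^{j+r^i}\quad(0\le i\le m-2),\qquad u_{m-1}^j\sim u_0^{j+t},\ u_0^{j+r^{m-1}+t}.$$
Two quadruples are {\em isomorphic} if they have the same $m$ and some ring isomorphism matches their last two entries. The {\em variants} of $(m,R;r,t)$ are the quadruples $(m,R;r^{\pm1},t)$ and, if $m$ is even, also $(m,R;-r^{\pm1},t^*)$, where $t^*=t+r+r^3+\cdots+r^{m-1}$. The {\em exceptional} quadruples are
$$(3,\ZZ_7;2,0)\qquad\mbox{and}\qquad(6,\ZZ_7\times\ZZ_k;(5,1),(0,-3)),\quad k\ge1.$$
We also need the graphs $\X_o(m,n;r)$ of \cite{M98,S08}. Here $n\ge 3$ is odd, $r\in\ZZ_n$ satisfies $r^m=\pm1$, and the adjacencies are $u_i^j\sim u_{i+1}^{j\pm r^i}$ for $i\in\ZZ_m$ and $j\in\ZZ_n$. Our main result is as follows.

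\begin{theorem}\label{the:main}
A graph $X$ of valency $4$ is half-arc-transitive and admits a vertex-transitive group of automorphisms with cyclic commutator subgroup if and only if one of the following holds.
\begin{itemize}
\item[(a)] $X\cong\X_o(m,n;r)$, where $m\ge4$ is even, $r^m=-1$ and $r^2\ne-1$.
\item[(b)] $X\cong\X(m,R;r,t)$ for an admissible quadruple such that the additive group of $(r-1)R$ is cyclic and none of the following conditions is satisfied:
\begin{itemize}
\item[(i)] an automorphism of $R$ maps $(r,t)$ to $(r^{-1},t)$;
\item[(ii)] $m$ is even and an automorphism of $R$ maps $(r,t)$ to $(-r^{-1},t^*)$;
\item[(iii)] a variant of $(m,R;r,t)$ is isomorphic to an exceptional quadruple.
\end{itemize}
\end{itemize}
In both cases the vertex stabilizers in $\Aut X$ have order $2$. The half-arc-transitive weak metacirculants of valency $4$ are, up to isomorphism, the graphs in (a) together with those graphs in (b) for which there are integers $\ell\ge0$ and $j\ge1$ with
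\begin{equation}\label{eq:meta}
m\mid \ell j\qquad\mbox{and}\qquad 1+r^\ell+\cdots+r^{(j-1)\ell}+\tfrac{\ell j}{m}\,t=r-1.
\end{equation}
\end{theorem}

For $R=\ZZ_n$ with $n$ even we have $\X(m,R;r,t)=\X_e(m,n;r,t)$. Conditions (i) and (ii) then reduce to $r^2=\pm1$, and (iii) becomes the exceptional condition of \cite[Theorem~1.2]{S08}, so that theorem is the special case of a cyclic ring of even order. In general the ring in (b) is spanned by $1$ and $r$. It therefore has the form $\ZZ[x]/(n,\,dx-e,\,(x-1)(x-q))$ for integers $n,d,e,q$, and all the conditions are arithmetic.

Half of the proof works for arbitrary $R$. Each graph $\X(m,R;r,t)$ has a {\em natural} metabelian half-arc-transitive group, defined in Section~\ref{sec:graphs}. We call a pair $(X,H)$ {\em exceptional} if it is isomorphic to the graph of an exceptional quadruple with its natural group.

\begin{theorem}\label{the:metab}
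Let $X$ be a graph of valency $4$, let $H\le\Aut X$ be a metabelian half-arc-transitive group with vertex stabilizers of order $2$, and let $D$ be one of the corresponding digraphs. Then $X$ is arc-transitive if and only if $D$ is self-opposite or $(X,H)$ is exceptional.
\end{theorem}

We turn self-oppositeness into an arithmetic condition only in the setting of Theorem~\ref{the:main}. The three types of $2$-paths and the generic $8$-cycles used in the proof of Theorem~\ref{the:metab} come from \cite{M98,S08}. Those papers count $8$-cycles, whereas we compute the images of one generic $8$-cycle under a vertex stabilizer. Related families of graphs, built on noncyclic abelian groups, appear in \cite{GP,MSW}.

In Section~\ref{sec:graphs} we describe the metabelian groups and give sufficient conditions for $D$ to be self-opposite. Section~\ref{sec:prelim} recalls two results on vertex stabilizers and deals with the exceptional graphs. Section~\ref{sec:large} bounds the vertex stabilizers. Theorem~\ref{the:metab} is proved in Sections~\ref{sec:cycles}--\ref{sec:dihedral}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{the:main} and determines the isomorphisms between the graphs in (b).

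\section{The graphs and their groups}\label{sec:graphs}

In this section $X$, $H$ and $D$ are as in Theorem~\ref{the:metab}. Fix a vertex $v$, write $H_v=\la\tau\ra$, and choose $a\in H$ such that $v\to av$ is an arc of $D$. Put $b=\tau a\tau$ and $y=ba^{-1}$. The out-neighbors of $v$ are $av$ and $bv$, its in-neighbors are $a^{-1}v$ and $b^{-1}v$, and $H=\la\tau,a\ra$.

The abelian group $H'$ is the normal closure of $y$. The involution $a^i\tau a^{-i}$ inverts $a^iya^{-i}$ and lies in $\tau H'$, so $\tau$ inverts every $a^iya^{-i}$. Hence these elements generate $H'$. We may therefore write $H'=y^R=\{y^c: c\in R\}$, where $R=\ZZ[r]$ is a finite commutative ring, $y^cy^{c'}=y^{c+c'}$, and
\begin{equation}\label{eq:rel}
ay^ca^{-1}=y^{rc},\qquad \tau y^c\tau=y^{-c},\qquad \tau a\tau=ya.
\end{equation}
Let $H^*=(y^R\rtimes\la a\ra)\rtimes\la\tau\ra$ be the group given by these formulas, with $a$ of infinite order. Then $H=H^*/Z$. Since $Z$ meets the commutator subgroup $y^R$ trivially, it is central in $H^*$. From $b^i=y^{1+r+\cdots+r^{i-1}}a^i$ and $a\tau a^{-1}=y^{-1}\tau$ we obtain two rules. For $i>0$,
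\begin{equation}\label{eq:power}
a^i=y^c\quad\Longrightarrow\quad r^i=1,\quad (r-1)c=0,\quad 1+r+\cdots+r^{i-1}+2c=0.
\end{equation}
In $H$ as well as in $H^*$,
\begin{equation}\label{eq:unit}
y^ca^i\tau\mbox{ commutes with }a\quad\Longrightarrow\quad (r-1)c=r^i,\mbox{ so }r-1\mbox{ is a unit.}
\end{equation}

Let $G=\la a,b\ra=y^R\la a\ra$, so that $G'=y^{(r-1)R}$. We say that $a$ is {\em split} if $\tau\notin G$, that is, if $G$ is regular on the vertices. In that case let $m$ be the order of $a$ modulo $y^R$ and write $a^m=y^t$. Then (\ref{eq:adm}) holds and $Z=\la y^{-t}a^m\ra$, so the quadruple $(m,R;r,t)$ and the triple $(H,\tau,a)$ determine each other. If $m\ge3$, then $u_i^j\mapsto y^ja^iv$, for $0\le i<m$, is an isomorphism $\X(m,R;r,t)\to X$. Conversely, for an admissible quadruple the element $y^{-t}a^m$ is central in $H^*$, and $H^*/\la y^{-t}a^m\ra$ acts in this way on $\X(m,R;r,t)$. This is the natural group.

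Replacing $a$ by $a\tau$ keeps $D$ and $y$, and changes $r$ to $-r$. Replacing $a$ by $a^{-1}$ reverses $D$, and changes $y$ to $y^{-r^{-1}}$ and $r$ to $r^{-1}$. Suppose that $a$ is split. Then $a^{-1}$ is split, with the same $m$ and $t$. The element $a\tau$ is split exactly when $m$ is even, and then $(a\tau)^m=(y^ra^2)^{m/2}=y^{t^*}$. Thus the variants are the quadruples of the split elements among $a^{\pm1}$ and $a^{\pm1}\tau$. Up to conjugation by $\tau$, these four are the only elements of $H$ that map $v$ to a neighbor. This proves the following.

\begin{proposition}\label{pro:variants}
Two graphs $\X(m,R;r,t)$ admit an isomorphism conjugating one natural group to the other if and only if one quadruple is isomorphic to a variant of the other. If $a$ is split, then $H$ has an automorphism fixing $\tau$ and sending $a$ to $a^{-1}$ (respectively $a^{-1}\tau$) if and only if condition (i) (respectively (ii)) of Theorem~\ref{the:main} holds. Hence some automorphism of $X$ normalizes $H$ and reverses $D$ if and only if (i) or (ii) holds.
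\end{proposition}

\begin{lemma}\label{le:swap}
Let $M=\la a,b\ra$ have cyclic commutator subgroup, and let $\tau$ be an involution interchanging $a$ and $b$ by conjugation. Then $M\la\tau\ra$ is metabelian.
\end{lemma}

\begin{proof}
The commutator $y=\tau a\tau a^{-1}$ centralizes $M'$, because $\Aut M'$ is abelian. So $\la y\ra M'$ is an abelian normal subgroup of $M\la\tau\ra$, and the quotient is abelian.
\end{proof}

\begin{lemma}\label{le:reverse}
The digraph $D$ is self-opposite if $R$ has an automorphism $\sigma$ of one of the following kinds:
\begin{itemize}
\item[(1)] $\sigma(r)=r^{-1}$, and $\sigma$ fixes every $c$ with $(r-1)c=0$;
\item[(2)] $\sigma(r)=-r^{-1}$, the element $r-1$ is a unit, and $r^i\ne\pm1$ for all odd $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ fix $\tau$, send $y^c$ to $y^{-r^{-1}\sigma(c)}$, and send $a$ to $a^{-1}$ in case (1) and to $a^{-1}\tau$ in case (2). It preserves (\ref{eq:rel}), and so defines an automorphism of $H^*$. We show that $\psi$ inverts every central element. Then $\psi(Z)=Z$, and $gv\mapsto\psi(g)v$ reverses $D$.

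If $r-1$ is a unit, the center embeds in $H^*/y^R=\la a\ra\times\la\tau\ra$. In case (1), $\psi$ inverts this quotient. In case (2) it inverts the elements $a^i\tau^\varepsilon$ with $i$ even, and these include the images of all central elements. If $r-1$ is not a unit, we are in case (1). By (\ref{eq:unit}) a central element then has the form $y^ca^i$ with $(r-1)c=0$, and $\psi$ maps it to $y^{-c}a^{-i}$.
\end{proof}

\begin{lemma}\label{le:four}
Each of the following conditions implies that $D$ is self-opposite:
\begin{itemize}
\item[(a)] $r^2=1$;
\item[(b)] $2(r-1)=0$ and $r^8=1$;
\item[(c)] $ab^{-1}a^2=b^{-1}ab^{-2}$;
\item[(d)] $a^{-1}b^3a^2ba=\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) apply Lemma~\ref{le:reverse}(1) with $\sigma$ the identity. For (b) and (c) put $e=r-1$. By Lemma~\ref{le:reverse}(1) it suffices to prove that $f(r^{-1})=f(r)$ for every integer polynomial $f$ with $ef(r)=0$. Write $f(r)=\sum c_ie^i$ and $f(r^{-1})=\sum c_i\bar e^{\,i}$, where $c_i\in\ZZ$ and $\bar e=r^{-1}-1=-r^{-1}e$. We may assume that $e\ne0$.

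(b) We have $2e=0$ and $e^8=0$. Thus $ef(r)=0$ forces $c_0$ to be even. If all $c_i$ are even, both values equal $c_0$. Otherwise let $j$ be least with $c_j$ odd. Then $e^{j+1}=0$, so $\bar e^{\,j}=e^j$ and both values equal $c_0+e^j$.

(c) The relation reads $a^4=y^{1-2r^{-1}-r^{-2}}$. The three conclusions of (\ref{eq:power}) give
$$e^4+4e^3+6e^2+4e=0,\qquad e^3+4e^2+6e=0,\qquad 3e^3+10e^2+10e=0.$$
Hence $4e=0$, $e^3=2e$ and $2e^2=e^4=0$. It follows that $\bar e=r^3-1=e+e^2$, and that $f(r^{-1})-f(r)=c_1e^2$. Suppose that $c_1$ is odd. Then $ef(r)=0$ reads $e^2=ke$ for an integer $k$, which is even because $k^3e=e^4=0$. So $2e=e^3=k^2e=0$, and $e^2=ke=0$.

(d) The relation reads $\tau=y^ca^6$ with $c=r^{-1}+1+r+r^4$. Thus $r^6=-1$, and $(1-r)c=1$ by (\ref{eq:unit}). The last equation is equivalent to $r^5-r^3-r+2=0$. Multiplying it by $r$ gives $r^4+r^2+1=2r$, and substituting back gives $2(1-r)(1+r^2)=0$. Since $1-r$ is a unit, $2r^2=-2$. Hence $2=4r=8r^2=-8$, and $10=0$ in $R$. Therefore $R=R_5\times R_2$, where $R_5$ is zero or is $\ZZ_5$ with $r=3$, and $R_2$ is a quotient of $\ZZ_2[x]/(x^2+x+1)^2$ with $r=x$. Every such $R_2$ has an automorphism inverting $r$, and $3=-3^{-1}$ in $\ZZ_5$. So Lemma~\ref{le:reverse}(1) applies if $R_5=0$, and Lemma~\ref{le:reverse}(2) applies otherwise.
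\end{proof}

\section{Notation and preliminary results}\label{sec:prelim}

The first result we quote is due to Maru\v si\v c and Nedela \cite{MN} and rests on work of Glauberman; see also \cite[Section~3.2]{PSV}.

\begin{proposition}\label{pro:stab}
Let $D$ be a digraph, and let $A\le\Aut D$ be vertex-transitive with $A_v\ne1$. Then, for some $s\ge1$, the group $A$ acts regularly on the directed walks of length $s$. Let $v\to av$ be an arc, where $a\in A$, put $v_i=a^iv$, and let $x_j$ be the nontrivial element of $A$ fixing $v_{j-s},\dots,v_{j-1}$. Then $ax_ja^{-1}=x_{j+1}$, and for $0\le i\le s$ the pointwise stabilizer of $v_0,\dots,v_i$ is the group $\la x_{i+1},\dots,x_s\ra$ of order $2^{s-i}$. Moreover, there is an integer $\delta$ with $2s/3\le\delta\le s$ such that
$$[x_i,x_j]=1\ \mbox{ if }0\le j-i<\delta,\qquad [x_i,x_j]\in\la x_{i+s-\delta},\dots,x_{j-s+\delta}\ra\ \mbox{ if }\delta\le j-i<s.$$
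\end{proposition}

We always take $\delta$ as large as possible. The second result goes back to Gardiner and Weiss; see \cite{P09}.

\begin{proposition}\label{pro:2at}
Let $A$ act $2$-arc-transitively on a graph of valency $4$. Then either $A_v/O_3(A_v)\cong\GL(2,3)$, or $A_v$ is one of $A_4$, $S_4$, $\ZZ_3\times A_4$, $\ZZ_3\rtimes S_4$ and $S_3\times S_4$.
\end{proposition}

In the last five cases $O_2(A_v)$ is a Klein four-group acting regularly on the neighbors of $v$. The kernel of $A_v$ on these neighbors is trivial, $\ZZ_3$ or $S_3$.

We now turn to the exceptional graphs. Let $P=\PGL(2,7)$ and $S=\PSL(2,7)$. Let $T$ be a Sylow $2$-subgroup of $S$, and let $T_-$ and $T_+$ be its two Klein four-subgroups. Recall that $S_4\cong N_P(T_-)\le S$, and that $N_P(T)\setminus T$ is a single coset of $T$, whose elements lie outside $S$ and interchange $T_-$ and $T_+$. Put
$$\Omega=\{h\in P: hT_-h^{-1}=T_+,\ h\notin N_P(T)\}.$$
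For any $w\in N_P(T)\setminus T$ we have $\Omega=w(N_P(T_-)\setminus T)$. So $\Omega$ is a single double coset of $T$, it has size $16$, and it lies outside $S$. Also $w\Omega w^{-1}=\Omega^{-1}$ and $\Omega\cap\Omega^{-1}=\emptyset$. For $k\ge1$ let
$$P_k=\{(h,i)\in P\times\ZZ_{2k}: h\in S\mbox{ if and only if }i\mbox{ is even}\}.$$
Identify $T$ with $T\times\{0\}$. Let $E_k$ be the oriented graph on the left cosets of $T$ in $P_k$ with arcs $gT\to g\omega T$, where $g\in P_k$ and $\omega\in\Omega\times\{1\}$.

\begin{lemma}\label{le:exc}
The digraph $E_k$ is self-opposite, and the graphs of all exceptional quadruples are arc-transitive.
\end{lemma}

\begin{proof}
The automorphism $(h,i)\mapsto(whw^{-1},-i)$ of $P_k$ reverses $E_k$. So the underlying graph of $E_k$ is arc-transitive, and we now identify it.

Let $F\le P$ be the group of affine maps $x\mapsto\mu x+\nu$ of $\ZZ_7$, and call $\mu$ the multiplier. Since $P=FT$ and $F\cap T=1$, we may choose $w\in F$, and $\Omega\cap F$ consists of two elements $h_1$ and $h_2$. Their multipliers are nonsquares, so they lie in $\{3,5,6\}$. The multipliers are distinct, because the nontrivial element $h_1^{-1}h_2$ of $N_P(T_-)$ is not a translation. They form an inverse-closed set, because $w$ conjugates $\{h_1,h_2\}$ to $\{h_1^{-1},h_2^{-1}\}$. So we may assume that they are $5$ and $3$, respectively.

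The group $G=P_k\cap(F\times\ZZ_{2k})$ is regular on the vertices. The underlying graph of $E_k$ is the Cayley graph of $G$ with respect to $a^{\pm1}$ and $b^{\pm1}$, where $a=(h_1,1)$ and $b=(h_2^{-1},-1)$. The element $y=ba^{-1}$ has a nontrivial translation as its first entry and $-2$ as its second. Its conjugates under $\la a\ra$ therefore generate $y^R$ with $R=\ZZ_7\times\ZZ_k$ and $r=(5,1)$. The element $a$ has order $6$ modulo $y^R$, so $G=y^R\la a\ra$, and $a^6=y^{(0,-3)}$. Hence the graph is $\X(6,\ZZ_7\times\ZZ_k;(5,1),(0,-3))$.

Finally, $\X(3,\ZZ_7;2,0)\cong\X_o(3,7;2)$ is arc-transitive by \cite[Theorem~3.4]{M98}.
\end{proof}

\section{Large vertex stabilizers}\label{sec:large}

In this section $M=\la a,b\ra$ is a finite group with $M'$ cyclic, and we assume that the arcs $g\to ga$ and $g\to gb$ define a digraph $D$ on $M$. Put
$$y=ba^{-1},\qquad z=a^{-1}b,\qquad c=yz^{-1}=aza^{-1}z^{-1},\qquad N=\la y,z\ra.$$
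All subgroups of $M'$ are normal in $M$, so $M'=\la c\ra$. Thus $N=\la z\ra\la c\ra$ is normal in $M$, and $M=N\la a\ra$. In the language of \cite{MPo}, this says that $D$ has alter-exponent at most $2$. Let $n$ be the order of $y$, which is the radius of $D$.

\begin{proposition}\label{pro:large}
If $|\Aut D|>2|M|$, then $D$ is self-opposite. If in addition $N$ is abelian, then $M$ has an automorphism inverting both $a$ and $b$.
\end{proposition}

The proof takes up the rest of the section, so assume that $|\Aut D|>2|M|$.

\begin{lemma}
Proposition~\ref{pro:large} holds if $n=2$.
\end{lemma}

\begin{proof}
The pairs $\{g,gy\}$ are the in-neighborhoods of $D$, and the pairs $\{g,gz\}$ are the out-neighborhoods. So $\Aut D$ preserves each of these two matchings. Suppose that $c$ has order at least $3$. On each coset $gN$ the matchings form a cycle of length at least $6$, and an automorphism fixing $g$ fixes $gN$ pointwise. It then preserves every $z$-pair in $gaN$, and so fixes $gaN$ pointwise too. By induction it is trivial, a contradiction.

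Hence $c^2=1$, the group $N$ is abelian of order at most $4$, and $a$ interchanges $y$ and $z$. Interchanging $y$ and $z$ and inverting $a$ therefore defines an automorphism of $M$. It sends $b=ya$ to $za^{-1}=b^{-1}$.
\end{proof}

From now on let $n\ge3$. Choose $A$ minimal subject to $M\le A\le\Aut D$ and $|A:M|\ge4$. We use the notation of Proposition~\ref{pro:stab} with $v=1$, so $T=A_v$ has order $2^s$ with $s\ge2$. The alternating cycle through $v\to av$ has tails $\la y\ra$, and the one through $a^{-1}v\to v$ has heads $\la z\ra$. (A vertex which is both a head and a tail of such a cycle is counted twice.) The stabilizers of these cycles are
$$L_+=\la y\ra T=\la x_1,\dots,x_{s+1}\ra\qquad\mbox{and}\qquad L_-=\la z\ra T=\la x_0,\dots,x_s\ra.$$
They act on the cycles with kernels $T_+=\la x_2,\dots,x_s\ra$ and $T_-=\la x_1,\dots,x_{s-1}\ra$. Hence
$$K=\la L_+,L_-\ra=NT=\la x_0,\dots,x_{s+1}\ra.$$
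This group is normalized by $a$, so it is normal in $A=K\la a\ra$ and contains every $x_j$. Moreover,
\begin{equation}\label{eq:core}
\mbox{no nontrivial subgroup of $T$ is normal in $K$.}
\end{equation}
Indeed, such a subgroup fixes all vertices of $N$. Since $n\ge3$, an automorphism fixing the tails of an alternating cycle also fixes its heads. So the subgroup fixes $Na$, $Na^2$ and so on pointwise.

\begin{lemma}
Proposition~\ref{pro:large} holds if $s=2$.
\end{lemma}

\begin{proof}
The elements $y$ and $x_1x_3$ agree on the arc $v\to av$. Thus $y=x_1x_3x_2^\varepsilon$ and $z=x_0x_2x_1^\varepsilon$ with $\varepsilon\in\{0,1\}$. Consecutive $x_j$ commute. So $x_1$ inverts $y$ and centralizes $z$, while $x_2$ centralizes $y$ and inverts $z$. In particular, $N$ is normal in $A$.

\smallskip
Case $\varepsilon=0$. The involution $\tau=x_1x_2$ satisfies $\tau a\tau=x_1x_3a=b$. By Lemma~\ref{le:swap}, Section~\ref{sec:graphs} applies to $M\la\tau\ra$, with $a$ split and $N=y^R$. By Proposition~\ref{pro:variants} it suffices to verify condition (i), so we may assume that $r^2\ne1$.

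Since $(r-1)R$ is cyclic, $(r-1)(r-q)=0$ for an integer $q$. All $x_j$ with $j$ even are congruent modulo $N$, so $x_2$ sends $y^{r^i}$ to $y^{(-r)^i}$. It thus induces an automorphism of $R$ with $r\mapsto-r$. Therefore $(r+1)(r+q)=0$ as well, and $2(q+1)=0$ in $R$. As $r^2-1=(q+1)(r-1)$, we get $q\equiv n/2-1\pmod n$ and $\frac n2(r-1)\ne0$. An element of $\ZZ1\cap\ZZ r$ is both fixed and negated by $x_2$. If it were nonzero, it would equal both $\frac n2$ and $\frac n2r$, which is impossible. Hence $R=\ZZ_n[x]/((x-1)(x-q))$.

As $r$ is a unit, $q$ is odd, so $4\mid n$ and $q^2=1$. Consequently $R$ has an automorphism $\sigma$ inverting $r$. The annihilator of $r-1$ is $\ZZ(r-q)$. So $t=k(r-q)$ for an integer $k$, and $\sigma(t)=-qt=t+\frac n2t$. It remains to show that $k$ is even. We have $r^2=1+\frac n2(r-1)$ and $r^3=r+\frac n2(r-1)$, so $r$ has order $4$ and $4\mid m$. Since $a^m=y^t$ and $x_jx_{j+2}=y^{r^{j-1}}$,
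$$y^{-2kr}=x_2a^mx_2a^{-m}=x_2x_{m+2}=y^{r+r^3+\cdots+r^{m-1}}.$$
Thus $-2kr=\frac m4\left(2r+\frac n2(r-1)\right)$. The coefficients of $1$ show that $m/4$ is even. The coefficients of $r$ then give $-2k\equiv m/2\pmod n$, so $k$ is even.

\smallskip
Case $\varepsilon=1$. Now $x_3=x_1yx_2$ inverts $N/N'$, and hence so does its conjugate $x_1$. As $x_1$ centralizes $z$, we get $z^2\in N'\le\la c\ra$. So $z$ acts on $\la c\ra$ with order at most $2$, and it therefore inverts $N'=[z,\la c\ra]$. Hence $z^4=1$ and $n=4$. The element $\zeta=z^2=y^2$ is the unique involution of $\la c\ra$, and $(cz)^2=z^2$ shows that $z$ and $y$ invert $c$. Both $x_1$ and $x_2$ send $c$ to $c\zeta$. Thus $\la c\ra$ is normal in $A$, and $x_3$ inverts $c$. Conjugate elements act in the same way on a cyclic normal subgroup, so $c^2=\zeta$ and $N\cong Q_8$.

In particular, $N$ is nonabelian. Interchanging $a$ and $b=az$ if necessary, we may assume that $a$ centralizes $c$; the first case shows that $\varepsilon$ is still $1$. We have $(x_1x_3)^2=\zeta$ and $c=x_1x_3x_1x_0=\zeta x_3x_0$. Hence $x_jx_{j+3}=c$ for all $j$. The group $K$ of order $32$ is thus generated by the involutions $x_0,\dots,x_3$ and the central involution $\zeta$, with $[x_i,x_j]=1$ for $|i-j|=1$ and $[x_i,x_j]=\zeta$ for $|i-j|\in\{2,3\}$. These relations define a group of order at most $32$. So $x_j\mapsto x_{3-j}$, for $0\le j\le3$, extends to an automorphism $\varphi$ of $K$, which inverts $c$.

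Since $\varphi(x_4)=\varphi(x_1c)=x_2c^{-1}=x_{-1}$, we have $\varphi(aga^{-1})=a^{-1}\varphi(g)a$ for all $g\in K$. Put $m=|A:K|=|M:N|$. Then $a^m$ lies in $C_N(a)=\la c\ra$, so $\varphi$ inverts it. Hence $\varphi$ extends to an automorphism of $A$ inverting $a$. It preserves $T$, and so it reverses $D$.
\end{proof}

\begin{lemma}
If $s\ge3$, then $N$ is nonabelian and $D\cong E_k$ for some $k$.
\end{lemma}

\begin{proof}
Let $Y=\la x_2,\dots,x_{s-1}\ra$. If $\delta\ne s-1$, then Proposition~\ref{pro:stab} shows that $x_0,\dots,x_{s+1}$ all normalize $Y$, contrary to (\ref{eq:core}). So $\delta=s-1$. If $s\ge5$, then $x_3$ is central in $K$, again contrary to (\ref{eq:core}). Hence $s\in\{3,4\}$ and $1\ne[x_1,x_s]\in Y$. If this commutator is one of the $x_j$, as it must be for $s=3$, then $K$ is perfect. Otherwise $[x_1x_2,x_3x_4]=[x_1,x_4]=x_2x_3$, and the elements $x_jx_{j+1}$ generate a perfect group. In both cases $A$ is nonsolvable.

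Take a chain $M=M_0<M_1<\cdots$ ending in $A$, with each term maximal in the next. Let $M_i$ be the first nonsolvable term, and let $B$ be the core of $M_{i-1}$ in $M_i$. Then $M_i/B$ is a nonsolvable primitive group with solvable point stabilizers, of degree dividing $16$. By the list of primitive groups of these degrees \cite[Appendix~B]{DM}, it is $\PSL(2,7)$ or $\PGL(2,7)$, of degree $8$. The minimality of $A$ gives $M_i=A$.

Suppose that $s=4$. As $T$ is transitive on the $8$ points, $|T\cap B|\le2$. The groups $T_\pm\cong\ZZ_2^3$ do not embed in $\PGL(2,7)$. Hence $T\cap B=T_+\cap B=T_-\cap B$ has order $2$ and is normal in $L_+$ and in $L_-$. This contradicts (\ref{eq:core}). So $s=3$, $B\le M$, and $K$ is perfect with $K/(K\cap B)\cong\PSL(2,7)$.

Let $U$ be a chief factor of $A$ inside $B$, regarded as a vector space over $\ZZ_p$. Since $|K:N|=8$, there is an element $g\in N\setminus B$ whose order is a power of $3$ or $7$ and is prime to $p$. As $M'$ is cyclic, $g-1$ has rank at most $1$ on $U$. Also, $g$ is semisimple, and it has determinant $1$ because $K$ is perfect. So $g$ centralizes $U$. It follows that $K=C_K(U)(K\cap B)$, and thus $K=C_K(U)$. The perfect group $K$ centralizes every factor of a normal series of $B$, and hence it centralizes $B$. Therefore $K$ is a perfect central extension of $\PSL(2,7)$. Since $\mathrm{SL}(2,7)$ has only one involution, $K\cong\PSL(2,7)$. In particular, $N$ is nonabelian of order $21$.

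Now $T$ is a Sylow $2$-subgroup of $K$, with Klein four-subgroups $T_\pm$. The element $a$ conjugates $T_-$ to $T_+$ and does not normalize $T$. It therefore induces on $K$ an element $\alpha\in\Omega$. As $\alpha$ is outer, $|A:K|=2k$ is even. The natural map $A\to\Aut K\times A/K$ identifies $A$ with $P_k$ and $a$ with $(\alpha,1)$. So $D\cong E_k$.
\end{proof}

Together with Lemma~\ref{le:exc}, this completes the proof of Proposition~\ref{pro:large}.

\section{The $8$-cycles}\label{sec:cycles}

In Sections~\ref{sec:cycles}--\ref{sec:dihedral} we return to the notation of Section~\ref{sec:graphs} and put $A=\Aut X$.

A walk $v,\ g_1v,\ g_1g_2v,\dots$ without backtracking corresponds to a reduced word $g_1g_2\cdots$ in the letters $a^{\pm1}$ and $b^{\pm1}$. Following \cite{M98}, we call the $2$-path given by two consecutive letters an {\em anchor} (type $\ta$) if their exponents have opposite signs, a {\em glide} (type $\tg$) if the letters are equal, and a {\em zigzag} (type $\tz$) otherwise. The types are $H$-invariant. At each vertex they correspond to the three ways of splitting the four neighbors into two pairs. Replacing $a$ by $a\tau$ interchanges glides and zigzags.

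The anchors determine $D$ up to reversal. So $D$ is self-opposite whenever some automorphism of $X$ preserves the set of anchors and does not preserve $D$.

By (\ref{eq:rel}) we have $a^2b^{-1}a^{-1}b^2a^{-1}b^{-1}=1$. This word gives the {\em generic} closed walk of length $8$, whose types are $\tg,\ta,\tz,\ta,\tg,\ta,\tz,\ta$.

Suppose now that $A_v$ has a normal Klein four-subgroup $V$ acting regularly on the neighbors of $v$. Let $\T$ be the universal covering tree of $X$, with the lifted orientation and types, and let $\tilde A$ be the group of all lifts of elements of $A$. We keep the names $v$, $V$, $\tau$, $a$ and $b$ for the corresponding objects in $\T$. The {\em height} of a vertex is the exponent sum of the word leading to it from $v$.

Each vertex $w$ of $\T$ is fixed by a unique conjugate $V_w$ of $V$. For adjacent $w$ and $w'$, the group $\Lambda=\la V_w,V_{w'}\ra$ is the free product of these two groups, and it acts regularly on the edges of $\T$. Its vertex stabilizers are the conjugates of $V$, so it is normal in $\tilde A$. We call the $\Lambda$-orbits of $2$-paths {\em labels}. There are three labels with centers of even height and three with centers of odd height, and $\tilde A$ permutes them. At each vertex the three types receive the three labels of the appropriate parity.

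A path is determined by its first two vertices and its sequence of labels. Hence two paths with the same sequence of labels lie in one $\Lambda$-orbit. Note also that if all anchors with centers of the same parity have the same label, then $V$ preserves the set of anchors, and so $D$ is self-opposite.

\begin{lemma}\label{le:klein}
If $\tau\in V$, then $D$ is self-opposite.
\end{lemma}

\begin{proof}
Since $b\in\Lambda a$, the label of a $2$-path depends only on its type $\theta$ and on the height $h$ of its center. It equals $\lambda(\theta,h)=a^h\lambda(\theta,0)$. So there is a permutation $\pi$ of the types such that $\lambda(\theta,h+2)=\lambda(\pi\theta,h)$ for all $h$. If $\pi$ fixes $\ta$, we are done by the remark above.

The generic walk, repeated indefinitely, lifts to a path from $v$ whose labels are
$$\lambda(\tg,1),\quad\lambda(\ta,2),\quad\lambda(\tz,1),\quad\lambda(\ta,0),$$
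repeated periodically. Let $W$ be a path with the same labels which starts at $v$ and first moves to an in-neighbor. Then $W$ also projects to a walk of period $8$ in $X$. If $g_1g_2\cdots$ is its word, then $g_1\cdots g_8$ fixes $v$ in $X$ and maps $g_9v$ to $g_1v$. So in $H$ this product is $1$ if $g_9=g_1$, and it is $\tau$ otherwise.

Suppose that $\pi$ is a transposition moving $\ta$. Replacing $a$ by $a\tau$ if necessary, we may assume that $\pi=(\ta\ \tg)$. The eight vertices of $W$ following $v$ then have
$$\mbox{heights }\ -1,0,1,2,3,2,3,4\qquad\mbox{and types }\ \ta,\tg,\tz,\tg,\ta,\ta,\tz,\ta.$$
Taking $g_1=b^{-1}$, we find that $g_9=b^{-1}$ and $b^{-1}a^2b^2a^{-1}ba=1$. This is equivalent to the relation in Lemma~\ref{le:four}(c).

Suppose that $\pi$ is a $3$-cycle. Then $a$ permutes the six labels cyclically. Replacing $a$ by $a\tau$ if necessary, we can number the labels by $\ZZ_6$ so that
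$$\lambda(\ta,h)=h,\qquad\lambda(\tg,h)=h+2,\qquad\lambda(\tz,h)=h+4.$$
The labels of $W$ are $3,2,5,0,3,2,5,0,\dots$, and so its eight vertices following $v$ have
$$\mbox{heights }\ -1,-2,-3,-4,-5,-6,-7,-6\qquad\mbox{and types }\ \tz,\tz,\tg,\tz,\tg,\tg,\ta,\ta.$$
Taking $g_1=a^{-1}$, we find that $g_9=b^{-1}$ and $a^{-1}b^{-1}a^{-2}b^{-3}a=\tau$. Inverting both sides gives the relation in Lemma~\ref{le:four}(d).
\end{proof}

\section{The $2$-arc-transitive case}

\begin{lemma}\label{le:2at}
If $X$ is $2$-arc-transitive, then $D$ is self-opposite.
\end{lemma}

\begin{proof}
The involution $\tau$ acts on the neighbors of $v$ as a double transposition. The preimage in $\GL(2,3)$ of a double transposition of $S_4\cong\PGL(2,3)$ consists of elements of order $4$. So the first case of Proposition~\ref{pro:2at} cannot occur, and Section~\ref{sec:cycles} applies with $V=O_2(A_v)$. By Lemma~\ref{le:klein} we may assume that $\tau\notin V$. Then $\tau=\nu\kappa$, where $\nu\in V$ and $\kappa$ is an involution in the kernel $A_v^{[1]}$ of $A_v$ on the neighbors of $v$. Hence $A_v^{[1]}\cong S_3$.

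Let $w$ be a neighbor of $v$. The group $A_v^{[1]}$ acts nontrivially on the other three neighbors of $w$, since otherwise it would equal $A_w^{[1]}$ and be normal in $A$. Being normal in $A_{vw}$, it acts transitively on them, and so it induces $S_3$. Thus $A_v^{[1]}$ fixes the even labels and acts faithfully on the odd ones. In particular, $X$ is $3$-arc-transitive. If $X$ has a $4$-cycle, it follows that $X\cong K_{4,4}$. Then $|H|=16$, so $|R|\le4$ and $r^2=1$, and Lemma~\ref{le:four}(a) applies. We may therefore assume that $X$ has no $4$-cycles.

Let $(w_i)_{i\in\ZZ}$ be a lift of the generic walk, repeated in both directions. Say that it is {\em flat} at $w_i$ if its labels at $w_{i-1}$ and $w_{i+1}$ coincide. Suppose that it is flat at $w_i$. Let $g\in\tilde A$ fix $w_i$ and its neighbors and interchange the two labels of the opposite parity that do not occur at $w_{i\pm1}$. Then $g$ fixes $w_{i-3},\dots,w_{i+3}$. The images of $w_{i-3}$ and $w_{i+3}$ in $X$ are distinct, and the image of $w_{i-4}$ is their only common neighbor. So $g$ fixes $w_{i-4}$, and with it the label at $w_{i-3}$. Thus the path is flat at $w_{i-2}$. By periodicity, it is flat at $w_i$ if and only if it is flat at $w_{i+2}$.

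Let $\alpha$ and $\beta$ be the labels of the anchors centered at $a^{-1}v$ and at $av$, respectively. The element $\tau$ preserves types, and it acts on the odd labels as a transposition, fixing the label $\omega$, say. Translating a vertex of our path to $v$ by a lift of an element of $H$, we see that the path is flat
\begin{itemize}
\item at its glides if and only if $\alpha=\beta$;
\item at its zigzags if and only if $\alpha=\tau\beta$;
\item at its anchors centered at heads if and only if $\tau$ interchanges the labels of the glides and the zigzags at $a^{-1}v$, that is, if and only if $\alpha=\omega$;
\item at its anchors centered at tails if and only if $\beta=\omega$.
\end{itemize}
By the previous paragraph the first two conditions are equivalent, and so are the last two. If $\alpha$ and $\beta$ both differed from $\omega$, exactly one of the first two would hold. Hence $\alpha=\beta=\omega$, and the anchors centered at the four neighbors of $v$ have the same label. The same then holds at every vertex. So all anchors with centers of the same parity have the same label, and $D$ is self-opposite.
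\end{proof}

\section{The dihedral case}\label{sec:dihedral}

\begin{lemma}\label{le:dihedral}
Suppose that $A$ preserves the set of zigzags and that $|A_v|\ge16$. Then $D$ is self-opposite or $(X,H)$ is exceptional.
\end{lemma}

\begin{proof}
Form an oriented graph whose vertices are the zigzags. Put an arc from $Q$ to $Q'$ if the center of $Q'$ is an end of $Q$, while the center of $Q$ is not an end of $Q'$. The group $A$ acts on this graph, and $H$ is regular on its vertices. Put $u=a$ and $d=b^{-1}$. The zigzag $Q=(dv,v,uv)$ has out-neighbors $uQ$ and $dQ$. So its component $\Delta$ is the Cayley digraph of $G$ with respect to $u$ and $d$. The stabilizer $A^+$ of $\Delta$ in $A$ acts faithfully on $\Delta$, and $|A^+_Q|=|A_v|/2\ge8$. By Proposition~\ref{pro:stab}, $A^+$ is regular on the directed walks of length $s$ in $\Delta$, for some $s\ge3$.

Directed walks in $\Delta$ correspond to words in $u$ and $d$. By (\ref{eq:rel}), a word $w$ equals $y^{-p(w)}a^{h(w)}$. Here $h(w)$ is the number of letters $u$ minus the number of letters $d$, and
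$$p(w)=\sum r^{h(w')},$$
the sum being over the prefixes $w'$ of $w$ that end in $d$. In particular, $uddu=duud$. Let $\mathcal W$ be the set of words of the walks in the $A^+$-orbit of $uddu$. Every $w\in\mathcal W$ then has a {\em partner}: a word of length $4$ which equals $w$ in $H$, but has a different first letter and a different last letter.

Since $s\ge3$, every word of length $3$ is a prefix of a member of $\mathcal W$, and also a suffix of one. We claim that $dddd\in\mathcal W$. This is clear if $s\ge4$. If $s=3$, then $uddu$ is the only member with prefix $udd$, so the member with suffix $ddd$ must be $dddd$.

If $w$ and $w'$ are partners, then $a^{h(w)-h(w')}=y^{p(w)-p(w')}$. In particular $r^{h(w)-h(w')}=1$. Table~\ref{tab:pairs} lists the further consequences that we need; rows 1, 2, 6 and 7 use (\ref{eq:power}).

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|l|l}
Row & Partners & Relation & Consequence\\ \hline
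1 & $uddu,\ dddd$ & $a^4=y^{-r-r^2}$ & $r^2=1$\\
2 & $uduu,\ dddd$ & $a^6=y^{1-r^2-r^3-r^4-r^5}$ & $(r-1)(r+2)=0$\\
3 & $udud,\ dudu$ & $2=2r^{-1}$ & $2(r-1)=0$\\
4 & $udud,\ dduu$ & $2=r^{-1}+r^{-2}$ & $(r-1)(2r+1)=0$\\
5 & $uudd,\ dudu$ & $r+1=2r^{-1}$ & $(r-1)(r+2)=0$\\
6 & $uduu,\ ddud$ & $a^4=y^{1-2r^2-r^3}$ & $(r^2-1)(r-2)=0$\\
7 & $uudu,\ dudd$ & $a^4=y^{r-r^2-2r^3}$ & $(r^2-1)(r+2)=0$\\
8 & $uduu,\ dudd$ & $ab^{-1}a^2=b^{-1}ab^{-2}$ & Lemma~\ref{le:four}(c) applies
\end{tabular}
\caption{Pairs of partners.}\label{tab:pairs}
\end{center}
\end{table}

Assume that $D$ is not self-opposite. Then $r^2\ne1$, and rows 1 and 8 do not occur. So the partner of $dddd$ is $uuuu$, $uduu$ or $uudu$.

\smallskip
Case $dddd=uuuu$. Then $r^8=1$, and row 3 is excluded by Lemma~\ref{le:four}(b). Since $r^2\ne1$, the values of $h$ on two partners cannot differ by $2$ or $6$. Let $I=(r^2-1)R\ne0$. One of $dudu$ and $dudd$ has a partner, and only rows 5 and 7 remain for it. So $(r+2)I=0$. Similarly, one of $udud$ and $uduu$ has a partner, and only rows 4 and 6 remain. In row 4 we get $3I=0$, so $r$ acts trivially on $I$ and $0=r^8-1=4(r^2-1)$. Hence $I=0$. In row 6 we get $4I=0$, while the unit $r$ acts on $I$ as multiplication by $2$. Again $I=0$. So this case is impossible.

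\smallskip
Case $dddd=uduu$ or $dddd=uudu$. Replacing $a$ by $a^{-1}$ inverts $u$ and $d$, and so interchanges these two relations. We may thus assume that row 2 occurs. Write $a^6=y^t$ and $e=r-1$. Since $re=-2e$, the powers $r,\dots,r^5$ are
$$1+e,\qquad 1-e,\qquad 1+3e,\qquad 1-5e,\qquad 1+11e.$$
So $t=-3-8e$, and the last equation in (\ref{eq:power}) gives $7e=0$. Now $2e$ is a nonzero idempotent generating the ideal $eR$ of order $7$. Hence $R=\ZZ_7\times\ZZ_k$ for some $k$, with $r=(5,1)$ and $t=(0,-3)$.

If $Z=\la y^{-t}a^6\ra$, then $(X,H)$ is exceptional. Otherwise $Z$ contains an element $y^ca^i\tau^\varepsilon$ with $0\le i<6$, $\varepsilon\in\{0,1\}$ and $(i,\varepsilon)\ne(0,0)$. As this element is central, $r^i=(-1)^\varepsilon$, so $(i,\varepsilon)=(3,1)$. By (\ref{eq:unit}), $k=1$. The element $a\tau$ acts on $R=\ZZ_7$ as multiplication by $2$, and it is split because $-1$ is not a power of $2$ modulo $7$. Its cube lies in $y^R$, so its quadruple is $(3,\ZZ_7;2,0)$. Again $(X,H)$ is exceptional.
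\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:metab}]
If $D$ is self-opposite, then $X$ is arc-transitive. The same holds for exceptional pairs by Lemma~\ref{le:exc}.

Conversely, let $X$ be arc-transitive. The group $A_v$ permutes the three types at $v$, and a type fixed by $A_v$ is preserved by all of $A$. If $A_v$ fixes the type $\ta$, then $D$ is self-opposite. If $A_v$ is transitive on the types, then $X$ is $2$-arc-transitive and Lemma~\ref{le:2at} applies. Otherwise, replacing $a$ by $a\tau$ if necessary, we may assume that $A_v$ fixes $\tz$ and interchanges $\ta$ and $\tg$. The group induced by $A_v$ on the neighbors of $v$ then contains two distinct double transpositions, so it is dihedral of order $8$. If $|A_v|=8$, then $\tau$ lies in the regular normal Klein four-subgroup, and Lemma~\ref{le:klein} applies. If $|A_v|>8$, then Lemma~\ref{le:dihedral} applies.
\end{proof}

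\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

We begin by recognizing the metacyclic groups.

\begin{lemma}\label{le:meta}
The regular group $G=\la a,b\ra$ of an admissible quadruple is metacyclic if and only if (\ref{eq:meta}) holds for some $\ell\ge0$ and $j\ge1$.
\end{lemma}

\begin{proof}
For $g=ya^\ell$ we have $aga^{-1}g^{-1}=y^{r-1}$, and (\ref{eq:meta}) says that $g^j=y^{r-1}$. So (\ref{eq:meta}) has a solution if and only if $a$ normalizes $\la ya^\ell\ra$ for some $\ell$. In that case $G=\la ya^\ell\ra\la a\ra$ is metacyclic.

Conversely, let $C$ be a cyclic normal subgroup with $G/C$ cyclic. For each prime $p$, the Sylow $p$-subgroup of $G/C$ is generated by the $p$-part of $a$ or of $b$. In the latter case replace the Sylow $p$-subgroup of $C$ by its conjugate under $\tau$. The resulting group $C$ is still cyclic and normal, it contains $G'$, and now $G=C\la a\ra$. Thus some $ya^\ell$ lies in $C$, and so it generates a normal subgroup.
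\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $X$ be half-arc-transitive, and let $D$ be a corresponding digraph, so that $\Aut X=\Aut D$ and $D$ is not self-opposite. Let $M\le\Aut X$ be vertex-transitive with $M'$ cyclic.

Suppose first that $M$ is regular. Then $D$ is a Cayley digraph of $M=\la a,b\ra$, and Proposition~\ref{pro:large} gives $|\Aut X:M|=2$. The involution $\tau$ fixing $v$ therefore normalizes $M$ and interchanges $a$ and $b$. By Lemma~\ref{le:swap}, Section~\ref{sec:graphs} applies to $H=\Aut X$. The element $a$ is split, $G=M$, and $(r-1)R\cong M'$ is cyclic. By Lemma~\ref{le:four}(a) we have $m\ge3$. Proposition~\ref{pro:variants} and Lemma~\ref{le:exc} exclude (i)--(iii). So (b) holds. If $M$ is metacyclic, then (\ref{eq:meta}) holds by Lemma~\ref{le:meta}.

Suppose next that $M_v\ne1$, and apply Proposition~\ref{pro:stab} to $M$. The commutator $x_1x_2$ generates a nontrivial normal subgroup of $M$, so it does not fix $v$. Hence $s=1$, and Section~\ref{sec:graphs} applies to $H=M$, with $R=\ZZ_n$ for some $n$. If $a$ or $a\tau$ is split, we obtain (b) as before, and (\ref{eq:meta}) holds with $\ell=0$.

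So assume that neither is split. Then $\tau\in y^R\la a\ra$, so $r-1$ is a unit by (\ref{eq:unit}). Hence $n$ is odd and $\tau\notin H'$. The group $H/H'$ is cyclic of even order $2m$, with $\tau\in a^mH'$, and so $r^m=-1$. It is generated by $a\tau\in a^{m+1}H'$ as well as by $a$, so $m$ is even. The element $a_0=y^{1/2}a$ centralizes $\tau$, and $C_H(\tau)\cap H'=1$. Thus $a_0^m=\tau$. Since $a=y^{-1/2}a_0$ and $b=y^{1/2}a_0$, the map $u_i^j\mapsto y^{j/2}a_0^iv$ is an isomorphism $\X_o(m,n;r)\to X$. Lemma~\ref{le:reverse}(2), with $\sigma$ the identity, shows that $r^2\ne-1$. Hence $m\ge4$, and (a) holds.

Conversely, let $X$ be as in (b), with its natural group $H$. The regular group $G$ has cyclic commutator subgroup, and it is metacyclic if (\ref{eq:meta}) holds. Suppose that $\Aut D\ne H$. The group $N$ of Section~\ref{sec:large} is the abelian group $y^R$, so Proposition~\ref{pro:large} gives an automorphism of $G$ inverting $a$ and $b$. It commutes with $\tau$, and so (i) holds by Proposition~\ref{pro:variants}, a contradiction. Thus $\Aut D=H$. An automorphism reversing $D$ would normalize $H$, so $D$ is not self-opposite, by Proposition~\ref{pro:variants}. The same proposition shows that $(X,H)$ is not exceptional. By Theorem~\ref{the:metab}, $X$ is half-arc-transitive, and $\Aut X=H$.

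Finally, let $X$ be as in (a). The maps $u_i^j\mapsto u_i^{j+1}$ and $u_i^j\mapsto u_{i+1}^{rj}$ generate a metacyclic half-arc-transitive group $H$ with vertex stabilizers of order $2$. As $r-1$ is a unit, $H'\cong\ZZ_n$ and $H/H'\cong\ZZ_{2m}$. For an exceptional pair this quotient is $\ZZ_3\times\ZZ_2$ or $\ZZ_6\times\ZZ_2$, so $(X,H)$ is not exceptional. An automorphism of $D$ fixing an arc fixes the alternating cycle through it, and hence a whole set $\{u_i^j: j\in\ZZ_n\}$. Since $n\ge3$, it is trivial. So $\Aut D=H$. An automorphism reversing $D$ would normalize $H$ and conjugate $a$ into $a^{-1}H'$ or $a^{-1}\tau H'$. As $H'$ is cyclic, this would give $r=\pm r^{-1}$. But $r^2\ne-1$ by assumption, and $r^2\ne1$ because $m$ is even and $r^m=-1$. By Theorem~\ref{the:metab}, $X$ is half-arc-transitive, and $\Aut X=H$.
\end{proof}

For the graphs in (b) the natural group is the full automorphism group. So Proposition~\ref{pro:variants} also solves the isomorphism problem.

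\begin{proposition}
Two graphs from Theorem~\ref{the:main}(b) are isomorphic if and only if the quadruple of one is isomorphic to a variant of the quadruple of the other.
\end{proposition}

The graphs in (a) are tightly attached, so Theorem~\ref{the:main} and Lemma~\ref{le:meta} have the following consequence.

\begin{corollary}
A half-arc-transitive weak metacirculant $X$ of valency $4$ that is not tightly attached is a Cayley graph of a metacyclic group which has index $2$ in $\Aut X$.
\end{corollary}

For example, the quadruple $(4,\ZZ_5\times\ZZ_5;(2,1),(0,3))$ satisfies (\ref{eq:meta}) with $\ell=12$ and $j=1$, and it satisfies none of (i)--(iii). It gives a half-arc-transitive weak metacirculant of order $100$ that is not tightly attached.

\end{document}
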